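\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{oftp}{Organization of this paper}
\newtheorem*{nota}{Notations}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Obr}{\breve{O}}
\newcommand{\loc}{\mathrm{loc}}
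\newcommand{\red}{\mathrm{red}}
\newcommand{\si}{\mathrm{ss}}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\VL}{VL}
\DeclareMathOperator{\length}{length}

\title[Supersingular locus for a ramified $\GU(2,2)$]{The supersingular locus for $\GU(2,2)$ over a ramified prime via neighboring lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 14G35}
\keywords{Unitary Shimura varieties, supersingular loci, modular lattices}

\begin{document}

\begin{abstract}
We give a short proof of Oki's description of the supersingular locus of the Shimura variety for $\GU(2,2)$ at an odd ramified prime with special parahoric level. The argument takes place in the graph of modular lattices of one hermitian space. The irreducible components are found from the nilpotence of Frobenius on a symplectic space of dimension $4$, and are identified by one tangent space computation. We also correct two intersection counts in the original statement, and determine which of the two basic loci is non-empty.
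\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the reduction of a unitary Shimura fourfold at a ramified prime. Its supersingular locus was described by Oki \cite{Oki}, and our purpose is to obtain that description by a direct argument.

Let $L=\Q(\sqrt{\Delta})$ with $\Delta<0$ square-free, let $U$ be a hermitian space over $L$, and put $\bG=\GU(U)$. For an odd prime $p$ and a level $K=K_pK^p$ in which $K_p$ is the stabilizer of a self-dual lattice chain, the Shimura variety of $\bG$ has an integral model classifying abelian schemes \cite{RZ}. The supersingular abelian varieties form a closed subset of its geometric special fiber.

What is known about this subset depends on the behavior of $p$ in $L$. For split $p$ and signature $(2,2)$, see Fox \cite{Fox}. For inert $p$, Vollaard and Wedhorn \cite{VW} treated signature $(1,s)$. Howard and Pappas \cite{HP} treated signature $(2,2)$ through the exceptional isomorphism $A_3=D_3$, and Wang \cite{Wang} later treated it by direct work with Dieudonn\'e lattices. For ramified $p$ and signature $(1,s)$, see Rapoport, Terstiege and Wilson \cite{RTW}, Wu \cite{Wu}, and He, Luo and Shi \cite{HLS}.

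The ramified case of signature $(2,2)$ is the one in \cite{Oki}. The proof there constructs the exceptional isomorphism, passes to lattices in a quadratic space of dimension $6$, and takes the shape of the components from a separate study of a quaternionic Rapoport--Zink space \cite{OkiQ}. Two general theories also bear on the problem. The group-theoretic method of G\"ortz, He and Nie \cite{GHN} describes basic loci after perfection, which loses the birational type. He and Zhou \cite{HZ} work without perfection, for all spinor similitude groups with vertex level, and list the present case among their specializations. They use admissible sets and the deformation theory of Kisin--Pappas models.

\subsection{Main results}

From now on $p$ is odd and ramified in $L$, the space $U$ has signature $(2,2)$ and is split at $p$, and $K_p$ is the stabilizer of a $\sqrt{\Delta}$-modular lattice. These are the hypotheses of \cite{Oki}. Let $\sS$ be the integral model over $\Z_p$ (Definition \ref{model}), let $\sS^{\loc}$ be the closure of its generic fiber, and let $\sS^{\si}$ be the supersingular locus.

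The moduli problem involves $U$ only through the level structure. It therefore still makes sense if $U$ has signature $(3,1)$ while the condition on Lie algebras remains that of signature $(2,2)$. We call this the \emph{auxiliary case}. The four theorems below are proved in both cases, with the convention that the empty scheme has every pure dimension. Proposition \ref{sign} explains why we include the auxiliary case.

The group $K^p$ is always neat. We call it \emph{deep} if it stabilizes a lattice $\widehat{\Lambda}\subset U\otimes\A_f^p$ and acts trivially on $\widehat{\Lambda}/m\widehat{\Lambda}$ for some $m>16p^2$ prime to $p$. This is an explicit form of the hypothesis ``sufficiently small'' of \cite{Oki}.

\begin{thm}\label{A}
\begin{enumerate}
\item The subscheme $\sS^{\loc}$ is open and closed in $\sS$.
\item It is a regular flat $\Z_p$-scheme of dimension $5$.
\item Its complement is a smooth $\Fp$-scheme of pure dimension $3$.
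\end{enumerate}
\end{thm}

\begin{thm}\label{B}
We have $\sS^{\si}=\sS_{[b_0]}\sqcup\sS_{[b_1]}$, where $\sS_{[b_0]}$ and $\sS_{[b_1]}$ are the Newton strata of two basic classes. The first lies in $\sS^{\loc}$, and the second in $\sS\setminus\sS^{\loc}$.
\end{thm}

Put $n=(p+1)(p^2+1)$, and let $F_p\subset\PP^3$ be the Fermat surface $\sum_{i=0}^3x_i^{p+1}=0$.

\begin{thm}\label{C}
Let $Z$ be any irreducible component of $\sS_{[b_0]}$.
\begin{enumerate}
\item $Z$ is birational to $F_p$. Thus $\sS_{[b_0]}$ has pure dimension $2$.
\item At most $p^3n$ other components meet $Z$ in a single point, and at most $pn$ meet it in a curve.
\item If $K^p$ is deep, then $Z\cong F_p$, the intersection of $Z$ with another component is empty, a point or isomorphic to $\PP^1$, and both bounds in \textup{(ii)} are attained.
\end{enumerate}
\end{thm}

\begin{thm}\label{D}
Let $Z$ be any irreducible component of $\sS_{[b_1]}$.
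\begin{enumerate}
\item $Z$ is birational to $\PP^1$. Thus $\sS_{[b_1]}$ has pure dimension $1$.
\item At most $p(p^2+1)$ other components meet $Z$.
\item If $K^p$ is deep, then $Z\cong\PP^1$, and exactly $p(p^2+1)$ other components meet $Z$, each in a single point.
\end{enumerate}
\end{thm}

\begin{prop}\label{sign}
If $U$ has signature $(2,2)$, then $\sS_{[b_0]}\neq\emptyset$ and $\sS=\sS^{\loc}$. In the auxiliary case, $\sS_{[b_1]}\neq\emptyset$ and $\sS^{\loc}=\emptyset$.
\end{prop}

\begin{rem}
Theorems \ref{A}--\ref{D} are \cite[Theorems 1.1--1.4]{Oki}, with two corrections.

(a) The bounds in \cite[Theorem 1.3 (ii)]{Oki} are $pn$ and $n$, in place of our $p^3n$ and $pn$. By Theorem \ref{C} (iii) and Proposition \ref{sign}, those bounds are false for deep $K^p$, and ours are optimal. See also Remark \ref{check}.

(b) In \cite[Proposition 8.4]{Oki} both basic loci are said to be non-empty for $U$ of signature $(2,2)$. The product formula excludes this for $\sS_{[b_1]}$. Theorems \ref{A} (iii) and \ref{D} have content only in the auxiliary case.
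\end{rem}

\subsection{Results on the Rapoport--Zink spaces}

The global statements follow from a description of the Rapoport--Zink space $\M$, written $\M_{b,\mu}^{(0)}$ in \cite{Oki}. Its framing object determines a hermitian space $C$ of dimension $4$ over $F=L\otimes\Q_p$. Let $\VL(t)$ be the set of vertex lattices of type $t$ in $C$. The definitions are in Section \ref{rz}.

\begin{thm}[The neutral case]\label{E}
Assume that $C$ is split.
\begin{enumerate}
\item $\M$ is flat and regular of dimension $5$. Its non-smooth points correspond to the elements of $\VL(4)$.
\item The irreducible components of $\M^{\red}$ are indexed by $\VL(4)$ and are isomorphic to $F_p$.
\item Each of them meets $p^3n$ others in a point and $pn$ others in a $\PP^1$, and is disjoint from the rest.
\item $\M$ has two connected components, and they are isomorphic.
\end{enumerate}
\end{thm}

\begin{thm}[The non-neutral case]\label{F}
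Assume that $C$ is not split.
\begin{enumerate}
\item $\M$ is killed by $p$, and is formally smooth of dimension $3$ over $\overline{\mathbb{F}}_p$.
\item $\M^{\red}$ has two irreducible components for each element of $\VL(0)$, and no others. They are isomorphic to $\PP^1$.
\item Each of them meets $p(p^2+1)$ others in a point, and is disjoint from the rest.
\item $\M$ has two connected components, and they are isomorphic.
\end{enumerate}
\end{thm}

We outline the proof. A point of $\M$ is a modular lattice $M$, and two modular lattices are called neighbors if their intersection has colength $1$ in each. Frobenius acts nilpotently on the symplectic space $M^\vee/M$. This shows in a few lines that, in the neutral case, $M$ has a neighbor $T\in\VL(4)$ (Proposition \ref{key}). The neighbors of $T$ are parametrized by the lines $\ell\subset T^\vee/T$. Such a neighbor is a point of $\M$ exactly when $\ell$ is orthogonal to its Frobenius conjugate, and this is the equation of the Fermat surface. The parametrization is an isomorphism of varieties because an alternating form whose radical contains a hyperplane is zero (Proposition \ref{emb}). The non-neutral case uses the same two tools.

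In particular we need no exceptional isomorphism, Clifford algebra, auxiliary Rapoport--Zink space, building, theory of windows, or result on Deligne--Lusztig varieties. No result of \cite{Oki} or \cite{OkiQ} is used.

Several ingredients are borrowed. The operator $\tau$ and the vertex lattices come from \cite{RTW}, following \cite{VW}. Lemma \ref{kneser} is Kneser's neighbor argument \cite{Kneser}. The resulting parity, and Corollary \ref{neutral}, are in \cite[\S3]{RSZ17}. Proposition \ref{key} (ii) is a case of the basic lemma of \cite{Wu}, with a different proof. Strata are identified through tangent spaces in \cite{LTXZZ} and \cite{HZ}. The local equations in Section \ref{sing} are those of \cite[\S3]{Oki}, and the use of the orthogonal Grassmannian there goes back to \cite{PR}. The use of definite hermitian spaces and the product formula in Section \ref{global} follows \cite{KR} and \cite{RSZ21}.

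\begin{oftp}
Section \ref{rz} introduces $\M$ and contains the lattice theory. Section \ref{sing} computes the local rings. Section \ref{dl} attaches a projective variety to each modular or self-dual lattice in $C$. Theorems \ref{E} and \ref{F} are proved in Sections \ref{bt0} and \ref{bt1}, and the global results in Section \ref{global}.
\end{oftp}

\begin{nota}
We put $k=\overline{\mathbb{F}}_p$ and $W=W(k)$, with Frobenius $\sigma$. We write $\varpi=\sqrt{\Delta}\in F$, $\pi_0=\varpi^2$ and $\Obr=O_F\otimes_{\Z_p}W$. Closed subsets, including intersections, carry the reduced structure. A \emph{Lagrangian} is a direct summand equal to its orthogonal complement. We use three standard facts.
\begin{itemize}
\item[(S1)] The Lagrangians of a perfect symmetric form of even rank over $W$ form a smooth $W$-scheme. Its special fiber has two connected components, the \emph{families}. Two Lagrangians are in the same family if and only if their intersection has even codimension in each. So the parity of this codimension is locally constant for two Lagrangian subbundles. A family is a point in rank $2$, and a $\PP^1$ in rank $4$.
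\item[(S2)] If $E,E'$ are complementary Lagrangians for such a form $[\,,]$, over any $W$-algebra, then the Lagrangian complements of $E'$ are the graphs of the maps $\phi\colon E\to E'$ for which $[\phi x,y]$ is alternating.
\item[(S3)] A proper morphism of $k$-schemes of finite type which is injective on $k$-points and on tangent spaces is a closed immersion.
\end{itemize}
\end{nota}

\section{Rapoport--Zink spaces and modular lattices}\label{rz}

\subsection{The moduli problem}

Let $S$ be a $W$-scheme on which $p$ is locally nilpotent. A \emph{triple} $(X,\iota,\lambda)$ over $S$ consists of a $p$-divisible group of height $8$ and dimension $4$, an action $\iota$ of $O_F$, and a polarization $\lambda$ inducing conjugation on $O_F$, such that $\Ker\lambda=\Ker\iota(\varpi)$ and
\begin{equation}\label{kott}
\det(t-\iota(\varpi)\mid\Lie X)=(t^2-\pi_0)^2.
\end{equation}
We take $\lambda$ up to $\Z_p^\times$. Let $D(X)$ be the value on $S$ of the covariant Dieudonn\'e crystal, so that $\Lie X=D(X)/\Fil X$. The isomorphism $\lambda\circ\iota(\varpi)^{-1}$ gives a perfect symmetric form $[\,,]$ on $D(X)$. For this form $\Fil X$ is Lagrangian and $\varpi$ is skew-adjoint.

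Fix a $p$-divisible group $\X$ over $k$ of height $8$, isoclinic of slope $1/2$, with an $O_F$-action and a quasi-polarization inducing conjugation. Let $\M(S)$ be the set of isomorphism classes of triples with an $O_F$-linear quasi-isogeny $\rho\colon X\to\X$ over $S\otimes_Wk$ which respects the polarizations up to $\Z_p^\times$. Besides classical Dieudonn\'e theory, we use the following foundational results.
\begin{itemize}
\item[(R1)] $\M$ is a formal scheme locally formally of finite type over $W$, closed in the moduli space of pairs $(X,\rho)$. The locus where a quasi-isogeny is an isogeny is closed. Isogenies of given height from a given $p$-divisible group over $k$ are classified by a projective scheme. See \cite[2.9, 2.16, 2.22, 3.25]{RZ}.
\item[(R2)] For a deformation $X'$ to $k[\epsilon]$ of a $p$-divisible group $X$ over $k$, we have $D(X')=D(X)\otimes k[\epsilon]$ functorially. The deformation is trivial if and only if $\Fil X'=\Fil X\otimes k[\epsilon]$. See \cite{Messing}.
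\item[(R3)] Let $M$ be the Dieudonn\'e module of a triple over $k$. The deformation ring of the triple is isomorphic to the completed local ring, at $\Fil X$, of the $W$-scheme of $\varpi$-stable Lagrangians of $(M,[\,,])$ on which $\varpi$ has characteristic polynomial $(t^2-\pi_0)^2$. The same holds over $\Obr$ for the determinant condition of any other signature. See \cite[3.27--3.33]{RZ}.
\end{itemize}

For a triple over $k$, let $r$ be the rank of $\varpi$ on $\Lie X$. As $\varpi^2=0$ there, $r\le2$. The subspace $\varpi D(X)$ is Lagrangian, and
\begin{equation}\label{rank}
r=4-\dim(\Fil X\cap\varpi D(X)).
\end{equation}

\subsection{Vertex lattices and neighbors}

Let $N$ be the isocrystal of $\X$, with operators $\mathbf{F},\mathbf{V}$ and alternating form $(\,,)$. Then $[x,y]=(\varpi^{-1}x,y)$, and
\[
h(x,y)=\pi_0[x,y]+\varpi\cdot(x,y)
\]
is a hermitian form. Choose $u\in W^\times$ with $u^2=-\pi_0/p$, and put $\tau=u\varpi^{-1}\mathbf{F}$. This operator has slope $0$ and satisfies $h(\tau x,\tau y)=\sigma h(x,y)$. Hence $C=N^{\tau=1}$ is a hermitian space of dimension $4$ over $F$, and $N=C\otimes_{\Z_p}W$.

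A \emph{lattice} is an $\Obr$-lattice in $N$. It is \emph{rational} if it is $\tau$-stable, that is, if it comes from a lattice in $C$. The dual $P^\vee$ of a lattice $P$ is the same for $h$ and for $(\,,)$. We call $P$ a \emph{vertex lattice} of type $t$ if $P\subset P^\vee\subset\varpi^{-1}P$ and $\dim P^\vee/P=t$. Vertex lattices of type $0$ are \emph{self-dual}, and those of type $4$ are \emph{modular}. The set of rational ones of type $t$ is $\VL(t)$.

By \cite[\S8]{Jac}, $\VL(4)\ne\emptyset$ if and only if $C$ is split, and the unitary group of $C$ is transitive on $\VL(0)$ and on $\VL(4)$. The set $\VL(0)$ is never empty, since an orthogonal basis of $C$ can be rescaled so that all $h(e_i,e_i)$ are units.

For a vertex lattice $P$, the reductions of $\varpi h$ and of $h$ make
\[
\Omega_P=P^\vee/P\qquad\text{and}\qquad B_P=P/\varpi P^\vee
\]
a non-degenerate symplectic and quadratic space respectively. Orthogonal complements are given by $Q\mapsto Q^\vee$ in $\Omega_P$, and by $Q\mapsto\varpi Q^\vee$ in $B_P$. So vertex lattices containing $P$ correspond to isotropic subspaces of $\Omega_P$, and modular lattices contained in $P$ correspond to Lagrangians of $B_P$.

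\begin{dfn}
For modular lattices $M,M'$, put $d(M,M')=\length\,(M+M')/M$. This is symmetric, by duality. We call $M,M'$ \emph{neighbors} if $d(M,M')=1$. We call them \emph{close} if $h(M,M')\subset\Obr$. Equivalently, $\varpi M'\subset M$; equivalently, $M+M'$ is a vertex lattice.
\end{dfn}

Neighbors are close. A vertex lattice of type $2$ contains exactly two modular lattices, by (S1). This gives the first of the following statements.
\begin{itemize}
\item[(L1)] For each line $\ell\subset\Omega_M$, there is a unique neighbor $M_\ell$ of $M$ with $(M+M_\ell)/M=\ell$. Every neighbor is of this form.
\item[(L2)] $M_\ell$ and $M_{\ell'}$ are close if and only if $\ell\perp\ell'$. Indeed, both conditions say that $h$ is integral on $M+M_\ell+M_{\ell'}$.
\item[(L3)] The modular lattices in a self-dual lattice $\Lambda$ form two families. Members of different families are neighbors, and distinct members of one family have sum $\Lambda$. This is (S1) for $B_\Lambda$.
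\end{itemize}

\begin{lem}\label{kneser}
Let $M,M'$ be modular, and let $\ell\subset\Omega_M$ be a line. Then $d(M_\ell,M')$ equals $d(M,M')-1$ if $\ell\subset(M+M')/M$, and equals $d(M,M')+1$ otherwise.
\end{lem}

\begin{proof}
Put $P=M+M_\ell$ and $Q=M\cap M_\ell=\varpi P^\vee$. The lattice
\[
M_1=(M'\cap P)+Q=(M'+Q)\cap P
\]
is modular, since $\varpi(\cdot)^\vee$ exchanges the two expressions. So it is one of $M,M_\ell$. Let $M_2$ be the other. Then $M'\cap M_1=M'\cap P$ and $M'\cap M_2=M'\cap Q$, and the quotient of these is $M_1/Q$, of length $1$. Hence $d(M_2,M')=d(M_1,M')+1$. Finally, $M_1\neq M$ if and only if $M'\cap P\not\subset M$, that is, if and only if $P\subset M+M'$.
\end{proof}

Thus the graph of modular lattices, with neighbors as edges, is connected and bipartite, and $d$ is its distance function. We call its two vertex classes the \emph{colors}. The subgraph $\VL(4)$ is also connected, since for rational $M\neq M'$ the module $(M+M')/M$ contains a rational line. Changing the sign of one vector in an orthogonal basis of some $\Lambda\in\VL(0)$ exchanges the families of $\Lambda$. So the unitary group of $C$, which acts on $\M$, contains an element exchanging the colors.

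\subsection{Points and the neutralness condition}

Every lattice satisfies $\mathbf{F}M=\varpi\tau M$ and $\mathbf{V}M=\varpi\tau^{-1}M$, and \eqref{kott} is automatic over $k$. Hence Dieudonn\'e theory gives
\begin{equation}\label{points}
\M(k)=\{M\text{ modular}\mid M\text{ is close to }\tau M\}.
\end{equation}
At the point $M$ we have $D(X)=M/pM$ and $\Fil X=\varpi\tau^{-1}M/pM$. So $r=d(M,\tau M)$ by \eqref{rank}. For $m\in\Z$, put $\cL_m=(M+\tau^mM)/M$.

\begin{lem}\label{nilp}
If a modular lattice $M$ is close to $\tau^mM$, then $\varpi\tau^m$ induces a nilpotent semilinear endomorphism $f_m$ of $\Omega_M$, with image $\cL_m$ and kernel $\cL_{-m}^\perp$.
\end{lem}

\begin{proof}
We have $\varpi\tau^mM\subset M$ and $\varpi\tau^mM^\vee=\tau^mM\subset M^\vee$. So $f_m$ is defined, and its image is $\cL_m$. An element $x\in M^\vee$ is sent into $M$ if and only if $x\in(\tau^{-m}M)^\vee$, which gives the kernel. If $Q$ is a rational lattice containing $M^\vee$, then $(\varpi\tau^m)^iM^\vee\subset\varpi^iQ\subset M$ for large $i$.
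\end{proof}

\begin{prop}\label{key}
Let $M\in\M(k)$.
\begin{enumerate}
\item If $r$ is even, then $M$ has a rational neighbor.
\item If $r=1$, then $M$ is contained in a rational self-dual lattice.
\end{enumerate}
\end{prop}

\begin{proof}
(i): If $r=0$, take $M_\ell$ for any rational line $\ell$. Let $r=2$. Then $\cL_{\pm1}$ are Lagrangian, $\Lambda=M+\tau M$ is self-dual, and $M,\tau M$ lie in one family of $\Lambda$.

Suppose $\cL_1=\cL_{-1}$. Then $\Lambda$ is rational, and $\tau$ preserves each family. The family not containing $M$ is thus a form of $\PP^1$ over $\Fp$, so it has a rational member. This is a neighbor of $M$ by (L3).

Suppose $\cL_1\neq\cL_{-1}$. The restriction of $f_1$ to the plane $\cL_1$ is nilpotent with kernel $\cL_1\cap\cL_{-1}\neq\cL_1$. So its kernel and its image are the same line $\ell$. Put $T=M_\ell$. Since $\ell\subset\cL_1\cap\cL_{-1}$, both $T$ and $\tau T$ lie in $\Lambda$. As $\tau T$ is a neighbor of $\tau M$, it is also a neighbor of $M$, by (L3). From $\Lambda\subset T^\vee=\varpi^{-1}T$ we get $\varpi\tau\Lambda\subset\tau T$, and therefore
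\[
\ell=f_1(\Lambda/M)\subset(M+\tau T)/M.
\]
By (L1), $\tau T=M_\ell=T$.

(ii): Here $\cL_{\pm1}$ are lines. A nilpotent map of rank one kills its image, so $\cL_1\perp\cL_{-1}$. If $\cL_1=\cL_{-1}$, then $P=M+\tau M$ lies in $\VL(2)$, and any rational line in $\Omega_P$ gives the required lattice.

Otherwise $\Lambda=\tau^{-1}M+M+\tau M$ is self-dual, and it equals $\tau^{-1}M+\tau M$ by (L3). So $\cL_{\pm2}=\tau^{\pm1}\Lambda/M$ is a Lagrangian containing $\cL_{\pm1}$. Since $f_2$ is nilpotent on $\cL_2$, there is $v\neq0$ in $\cL_2\cap\cL_{-2}$. This vector is orthogonal to the Lagrangian $\cL_1+\cL_{-1}=\Lambda/M$, hence lies in it. Choose the sign so that $v\notin\cL_{\pm1}$. Then $\cL_{\pm2}=\cL_{\pm1}+kv=\Lambda/M$, which means $\tau^{\pm1}\Lambda=\Lambda$.
\end{proof}

\begin{cor}\label{neutral}
At any point of $\M(k)$, the rank $r$ is even if and only if $C$ is split.
\end{cor}

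\begin{proof}
If $r$ is even, then $\VL(4)\neq\emptyset$ by Proposition \ref{key}. Conversely, if $T\in\VL(4)$, then $d(M,T)=d(\tau M,T)$, so $M$ and $\tau M$ have the same color.
\end{proof}

\section{Singularities}\label{sing}

\begin{thm}\label{local}
Let $R$ be the deformation ring of a triple over $k$, not necessarily isoclinic.
\begin{enumerate}
\item If $r$ is even, then $R$ is the completed local ring of the affine quadric
\[
t_0^2+t_1t_2+t_3t_4=\pi_0
\]
over $W$ at a $k$-point, which is the origin if and only if $r=0$. Hence $R$ is flat over $W$ and regular of dimension $5$, and it is formally smooth if and only if $r=2$.
\item If $r=1$, then $R\cong k[[t_1,t_2,t_3]]$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply (R3). Put $D=M/pM$ and $\cF_0=\Fil X$. Choose a Lagrangian complement of $\varpi D$ in $D$. If $r$ is even, choose it to be a complement of $\cF_0$ as well. This is possible because, by \eqref{rank} and (S1), the two requirements define non-empty open subsets of the same irreducible family. Lift it to a Lagrangian $E\subset M$. Then $M=E\oplus\varpi E$, both summands are Lagrangian, and $(x,y)=[\varpi x,y]$ is a perfect alternating form on $E$.

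Over any $W$-algebra, a complement of $E$ has the form $\{\varpi x+Yx\mid x\in E\}$ with $Y\in\End(E)$. We have
\[
[\varpi x+Yx,\varpi y+Yy]=(x,Yy)-(Yx,y),\qquad\varpi(\varpi x+Yx)=\varpi Yx+\pi_0x.
\]
So this complement is a $\varpi$-stable Lagrangian if and only if
\begin{equation}\label{Y}
Y\text{ is self-adjoint for }(\,,)\quad\text{and}\quad Y^2=\pi_0,
\end{equation}
and then $\varpi$ acts on it by $Y$. This computation holds for $E$ of any rank.

(i): The point $\cF_0$ lies in this chart, and it is $Y=0$ exactly when $r=0$. The determinant condition forces $Y$ to have trace $0$. In a symplectic basis $e_1,e_2,e_1',e_2'$, the self-adjoint operators of trace $0$ are
\[
Y=\begin{pmatrix}t_0&t_1&0&t_3\\ t_2&-t_0&-t_3&0\\ 0&-t_4&t_0&t_2\\ t_4&0&t_1&-t_0\end{pmatrix}.
\]
With $c=t_0^2+t_1t_2+t_3t_4$, this matrix has square $c$ and characteristic polynomial $(t^2-c)^2$. So the chart is the quadric $c=\pi_0$. It is smooth away from the origin of the special fiber, and regular there because $\pi_0$ is a uniformizer of $W$.

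(ii): Now $\cF_0\cap\varpi D$ is a hyperplane of $\varpi D$. Choose the symplectic basis so that it is spanned by $\varpi e_1,\varpi e_2,\varpi e_2'$. Exactly two Lagrangians contain it, so
\[
\cF_0=\langle e_1,\varpi e_1,\varpi e_2,\varpi e_2'\rangle.
\]
Let $\cF$ be a $\varpi$-stable Lagrangian lifting $\cF_0$ to an Artinian local $W$-algebra. It contains a unique vector
\[
v=e_1+t_1e_1'+t_2e_2+t_3e_2'+s\varpi e_1',
\]
and $0=[v,v]=-2s$. So $v\in E$. Let $E'=v^\perp/\langle v\rangle$ be the symplectic plane formed from $(E,(\,,))$, and put $H=\langle v,\varpi v\rangle\subset\cF$. Then $H^\perp/H=E'\oplus\varpi E'$, and giving $\cF$ amounts to giving $v$ and a $\varpi$-stable Lagrangian $\cF/H$ which reduces to $\varpi E'$.

A self-adjoint operator on a symplectic plane is a scalar $z$. By \eqref{Y}, the lifts $\cF$ are therefore classified by
\begin{equation}\label{odd}
W[[t_1,t_2,t_3,z]]/(z^2-\pi_0),\qquad\text{with}\quad\det(t-\varpi\mid\cF)=(t^2-\pi_0)(t-z)^2.
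\end{equation}
The determinant condition holds if and only if $z=0$, which forces $\pi_0=0$.
\end{proof}

\section{Projective varieties attached to vertex lattices}\label{dl}

For $T\in\VL(4)$, let $Z_T$ be the set of points of $\M(k)$ which are neighbors of $T$. For $T\in\VL(0)$, let $Z_T$ be the set of modular lattices contained in $T$; all of these lie in $\M(k)$ by \eqref{points}.

\begin{prop}\label{emb}
The sets $Z_T$ form a locally finite collection of closed subsets of $\M^{\red}$. As reduced schemes, $Z_T\cong F_p$ if $T\in\VL(4)$, and $Z_T\cong\PP^1\sqcup\PP^1$ if $T\in\VL(0)$. In the second case the two components are the two families.
\end{prop}

\begin{proof}
\emph{Step 1: $Z_T$ is projective.} The lattice $\varpi T$ is stable under $\mathbf{F}$ and $\mathbf{V}$, so it is the Dieudonn\'e module of a $p$-divisible group $X_T$. The identity of $N$ defines a quasi-isogeny $\alpha$ from $X_T$ to the universal group $X$ over $\M^{\red}$. Let $Y_T$ be the reduced locus where $\alpha$ is an isogeny. It is closed and projective by (R1). Its points are the $M$ with $\varpi T\subset M$, or equivalently $M\subset T^\vee$. For $T\in\VL(0)$, this is $Z_T$.

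Let $T\in\VL(4)$. At a point $M$ of $Y_T$, the image of $D(\alpha)$ is the Lagrangian $\varpi T/pM$. Since $Y_T$ is reduced, this image is a Lagrangian subbundle. Its intersection with $\Fil X$ has codimension $d(T,\tau^{-1}M)=d(T,M)\le2$. By (S1), the locus $Z_T$ where this number is odd is open and closed in $Y_T$.

\emph{Step 2: a morphism to a Grassmannian.} In both cases, identify $\Lie X_T=\varpi T/\varpi^2T$ with $T/\varpi T$. At the point $M$, the kernel of $\Lie\alpha$ is
\[
\kappa(M)=(T\cap\tau^{-1}M)/\varpi T.
\]
Its dimension is constant on the reduced scheme $Z_T$. So $\kappa$ is a morphism from $Z_T$ to a Grassmannian of $T/\varpi T$. If $T\in\VL(0)$, then $\kappa$ is a bijection onto the set of Lagrangians of $B_T$, which is $\PP^1\sqcup\PP^1$.

Let $T\in\VL(4)$, and let $M$ be any neighbor of $T$. Write $\tau^{-1}M=T_\ell$, so that $M=T_{\tau\ell}$. By (L2) and \eqref{points}, $M\in\M(k)$ if and only if $\ell\perp\tau\ell$. Under $\varpi^{-1}\colon T/\varpi T\cong\Omega_T$ we have $\kappa(M)=\ell^\perp$. Identifying hyperplanes with lines by the symplectic form, we see that $\kappa$ is a bijection onto
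\[
\{\ell\in\PP(\Omega_T)\mid\ell\perp\tau\ell\}.
\]
In a rational basis with Gram matrix $J$, this is the surface $\sum J_{ij}x_ix_j^p=0$. Take $\delta\in\mathbb{F}_{p^2}^\times$ with $\delta^p=-\delta$. Then $\delta J$ is a non-degenerate hermitian matrix over $\mathbb{F}_{p^2}$, hence equivalent to the identity. So the surface is $F_p$.

\emph{Step 3: $\kappa$ is injective on tangent spaces.} Let $X'$ over $k[\epsilon]$ be a tangent vector of $Z_T$ at $M$ which is killed by $d\kappa$. Put $\cF_0=\varpi\tau^{-1}M/pM$. By (R2) and (S2), $\Fil X'$ is the graph of $\epsilon\phi$, where $\phi$ maps $\cF_0$ to a Lagrangian complement and $[\phi x,y]$ is alternating.

By (R2), $D(\alpha)$ is constant over $k[\epsilon]$. By assumption, $\Lie\alpha$ kills $\kappa(M)\otimes k[\epsilon]$. Hence $\Fil X'$ contains $H\otimes k[\epsilon]$, where
\[
H=\varpi(T\cap\tau^{-1}M)/pM\subset\cF_0.
\]
That is, $\phi(H)=0$. But $H$ has codimension at most $1$ in $\cF_0$, and an alternating form of rank at most $1$ is zero. So $\phi=0$. By (R2) and the rigidity of quasi-isogenies, the tangent vector is zero.

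By (S3), $\kappa$ is a closed immersion. As $Z_T$ is reduced, it is isomorphic to the variety found in Step 2.

\emph{Step 4: local finiteness.} On a quasi-compact open subset of $\M^{\red}$, both $p^i\rho$ and $p^i\rho^{-1}$ are isogenies for some $i$. So its points $M$ lie between two fixed lattices. If $M\in Z_T$, then $\varpi M\subset T\subset\varpi^{-1}M$. This leaves finitely many rational $T$.
\end{proof}

\section{Bruhat--Tits stratification: the neutral case}\label{bt0}

Here $C$ is split, so $r$ is even at every point by Corollary \ref{neutral}.

\begin{proof}[Proof of Theorem \ref{E}]
(i): This is Theorem \ref{local} (i), since $r=0$ means that $M$ is rational.

(ii), (iii): By Propositions \ref{key} and \ref{emb}, the surfaces $Z_T\cong F_p$ with $T\in\VL(4)$ form a locally finite covering of $\M^{\red}$. Let $T'\neq T$ be in $\VL(4)$. A common neighbor exists only if $d(T,T')=2$. In that case, by Lemma \ref{kneser}, the common neighbors are the $T_\ell$ with $\ell\subset(T+T')/T$. Recall that a symplectic space of dimension $4$ over $\Fp$ has $n$ lines and $n$ Lagrangians, and that $p^3$ of its lines are not orthogonal to a given one.

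\textbf{Case 1. $T$ and $T'$ are not close.} Then $(T+T')/T$ is cyclic, so there is a unique common neighbor $M$. Being unique, it is rational, and so it lies in $\M(k)$. Thus $Z_T\cap Z_{T'}$ is a point. To give such a $T'$ is to give a rational neighbor $M$ of $T$, and then a rational neighbor of $M$ which is not close to $T$. By (L1) and (L2), there are $n\cdot p^3$ choices.

\textbf{Case 2. $T$ and $T'$ are close.} Then $\Lambda=T+T'$ lies in $\VL(0)$, and the common neighbors form the family of $\Lambda$ not containing $T$. Thus $Z_T\cap Z_{T'}\cong\PP^1$ by Proposition \ref{emb}. To give such a $T'$ is to give a rational Lagrangian $\Lambda/T\subset\Omega_T$, and then a rational member $T'\neq T$ of the family of $T$. That family is a $\PP^1$ over $\Fp$, so there are $n\cdot p$ choices.

In particular the $Z_T$ are distinct, and they are the irreducible components.

(iv): All points of $Z_T$ have one color. So the two colors are open and closed in $\M$, and we saw that an automorphism exchanges them. Two elements of $\VL(4)$ of the same color are joined by a path $T_0,\dots,T_{2m}$ in $\VL(4)$, and $T_{2i+1}$ is a point of $Z_{T_{2i}}\cap Z_{T_{2i+2}}$. So each color is connected.
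\end{proof}

For $\Lambda\in\VL(0)$, let $Z_\Lambda^\circ$ be the complement of the rational points in $Z_\Lambda$. For $T\in\VL(4)$, let $Z_T^\circ$ be the complement in $Z_T$ of the $n$ lines $Z_T\cap Z_\Lambda$ with $T\subset\Lambda\in\VL(0)$.

\begin{cor}\label{strata}
There is a decomposition into locally closed subsets
\[
\M^{\red}=\coprod_{T\in\VL(4)}\{T\}\ \sqcup\coprod_{\Lambda\in\VL(0)}Z_\Lambda^\circ\ \sqcup\coprod_{T\in\VL(4)}Z_T^\circ,
\]
in which $Z_\Lambda^\circ$ has closure $Z_\Lambda$ and $Z_T^\circ$ has closure $Z_T$.
\end{cor}

\begin{proof}
The $n$ lines contain every rational point of $Z_T$, and hence every intersection $Z_T\cap Z_{T'}$. A non-rational point $M$ can lie in $Z_\Lambda$ only for $\Lambda=M+\tau M$. If also $M\in Z_T$, then $h(T,\Lambda)\subset\Obr$, so $T\subset\Lambda$. Thus the pieces are disjoint. The remaining assertions are clear.
\end{proof}

\begin{rem}
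The stratum $Z_\Lambda^\circ$ is two copies of $\PP^1\setminus\PP^1(\Fp)$, and $Z_T^\circ$ is the familiar Deligne--Lusztig surface of $\mathrm{Sp}_4$; compare \cite[\S6]{GS}. In \cite[Theorem 1.6]{Oki} the surfaces are instead grouped in pairs indexed by $\VL(2)$ and related to $\mathrm{SO}_6$. That indexing lists each surface $n$ times, and Corollary \ref{strata} takes the place of that formulation.
\end{rem}

\begin{rem}\label{check}
The counts admit an independent check. Each component contains $n$ non-smooth points, and each such point lies on $n$ components, in agreement with \cite[\S5.8]{Oki}. Each line of intersection contains $p+1$ of these points. So if $n_0$ components meet a given one in a point and $n_1$ in a line, then $n_0+(p+1)n_1=n(n-1)$. This holds for $(p^3n,pn)$ and fails for $(pn,n)$.
\end{rem}

\section{Bruhat--Tits stratification: the non-neutral case}\label{bt1}

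Here $C$ is not split, so $r=1$ at every point by Corollary \ref{neutral}.

\begin{proof}[Proof of Theorem \ref{F}]
(i): This is Theorem \ref{local} (ii).

(ii), (iii): By Propositions \ref{key} and \ref{emb}, the curves $Z_\Lambda\cong\PP^1\sqcup\PP^1$ with $\Lambda\in\VL(0)$ form a locally finite covering of $\M^{\red}$. Each has one component of each color.

Suppose that $M\in Z_\Lambda\cap Z_{\Lambda'}$ with $\Lambda\neq\Lambda'$. The lattice $M+\tau M$ has colength $1$ in both, so it equals $\Lambda\cap\Lambda'$ and lies in $\VL(2)$. Conversely, if $\Lambda\cap\Lambda'\in\VL(2)$, then $Z_\Lambda\cap Z_{\Lambda'}$ consists of the two modular lattices in $\Lambda\cap\Lambda'$, one of each color. So the projective lines are distinct, and two of them meet in at most one point.

The lattices $P\in\VL(2)$ inside $\Lambda$ correspond to the rational isotropic lines $\varpi P^\vee/\varpi\Lambda$ of $B_\Lambda$. Since $\VL(4)=\emptyset$, the space $B_\Lambda$ is non-split over $\Fp$, so there are $p^2+1$ such lines. Each $P$ lies in $p+1$ elements of $\VL(0)$, one for each rational line of $\Omega_P$. This gives the number $p(p^2+1)$.

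(iv): As before, it suffices to show that each color is connected. Let $\Lambda\ne\Lambda'$ be in $\VL(0)$. Choose a rational lattice $Q$ with $\Lambda\subset Q\subset\Lambda+\Lambda'$ and $Q/\Lambda$ of length $1$. As in Lemma \ref{kneser},
\[
\Lambda_1=(\Lambda'\cap Q)+Q^\vee=(\Lambda'+Q^\vee)\cap Q
\]
is self-dual, and $\Lambda'\cap\Lambda_1=\Lambda'\cap Q\supsetneq\Lambda'\cap\Lambda$. Both $\Lambda$ and $\Lambda_1$ have colength $1$ in $Q$, so $\Lambda\cap\Lambda_1=Q^\vee$ contains $\varpi Q$ and lies in $\VL(2)$. Hence $Z_\Lambda$ and $Z_{\Lambda_1}$ share a point of each color. We conclude by induction on the length of $\Lambda'/(\Lambda'\cap\Lambda)$.
\end{proof}

The proof also exhibits the stratification. Each $P\in\VL(2)$ contributes the two modular lattices it contains. Each $\Lambda\in\VL(0)$ contributes the complement in $Z_\Lambda$ of the points coming from the lattices $P\subset\Lambda$.

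\section{Supersingular loci of the integral models}\label{global}

\subsection{The integral model}

Let $U$ be split at $p$, of signature $(2,2)$ or $(3,1)$.

\begin{dfn}\label{model}
For a $\Z_p$-scheme $S$, let $\sS(S)$ be the set of prime-to-$p$ isogeny classes of $(A,\iota,\lambda,\overline{\eta}^p)$, where
\begin{itemize}
\item $A$ is an abelian scheme of dimension $4$ over $S$, and $\iota$ is an action of $O_L\otimes\Z_{(p)}$ satisfying \eqref{kott};
\item $\lambda$ is a polarization, up to positive units of $\Z_{(p)}$, which induces conjugation on $L$ and has the same kernel as $\iota(\varpi)$ on $A[p^\infty]$;
\item $\overline{\eta}^p$ is a $K^p$-orbit of $L$-linear similitudes $H_1(A,\A_f^p)\cong U\otimes\A_f^p$.
\end{itemize}
\end{dfn}

This functor is represented by a quasi-projective scheme; see \cite[\S5]{Kot} and \cite[Chapter 6]{RZ}. The signature of $U$ plays no role in that proof. The generic fiber is smooth of pure dimension $4$. In \cite[Definition 8.2]{Oki} the condition on $\lambda$ is written as an equality of degrees at $p$. We read it as the equality of kernels, which defines the Rapoport--Zink model for $K_p$ and is the condition used in \cite[\S2.3]{Oki}.

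\begin{proof}[Proof of Theorem \ref{A}]
By the Serre--Tate theorem, the completed local rings of $\sS\otimes W$ at its $k$-points are those of Theorem \ref{local}. By \eqref{rank} and (S1), the locus $\sS^-$ where $r$ is odd is open and closed in the special fiber. By Theorem \ref{local} (ii), $p$ vanishes in a neighborhood of $\sS^-$. So $\sS^-$ is an open and closed subscheme of $\sS$, and it is smooth of dimension $3$ over $\Fp$. By Theorem \ref{local} (i), its complement is flat and regular of dimension $5$. This complement is therefore $\sS^{\loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A point is supersingular if and only if its isocrystal is isoclinic. This says that the Newton cocharacter is scalar, that is, that the class is basic. Such an isocrystal, with its structure, is determined by the hermitian space $C$ up to similitude. There are two possibilities for $C$. The split one is the class $[b_0]$, and the other is $[b_1]$. By Corollary \ref{neutral}, a supersingular point has class $[b_0]$ if and only if $r$ is even, that is, if and only if it lies in $\sS^{\loc}$.
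\end{proof}

\subsection{Uniformization and non-emptiness}

A hermitian space over $L$ is determined by its localizations \cite{Landherr}. At a finite place, it is determined by its dimension and its determinant modulo norms, and the only global constraint on these determinants is the product formula. In dimension $4$, scaling the form does not change the determinant modulo norms, and the split space has trivial determinant. So if $U'$ is isometric to $U$ at every prime $q\neq p$, then
\begin{equation}\label{product}
U'\text{ is split at }p\iff\det U'\text{ and }\det U\text{ have the same sign}.
\end{equation}
Moreover, exactly one such $U'$ is positive definite. We call it $U_0$.

Let $\cE$ be a supersingular elliptic curve over $k$ with an action of $O_L$. By the Skolem--Noether theorem, every supersingular abelian fourfold $A$ with an action of $L$ is $L$-linearly isogenous to $\cE^4$. The centralizer of $L$ in $\End(\cE^4)\otimes\Q$ is $M_4(L)$, so the compatible rational polarizations of $\cE^4$ are the positive definite hermitian matrices over $L$. Thus isogeny classes of supersingular $(A,\iota,\lambda)$ correspond to positive definite spaces $U'$.

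The Tate modules and the isocrystal of $A$ are obtained by tensoring $U'$ over $L$ with those of $\cE$, which have rank one. Hence $H_1(A,\A_f^p)$ is similar to $U'\otimes\A_f^p$, and $C$ is similar to $U'\otimes\Q_p$. In particular, $A$ admits a level structure if and only if $U'\cong U_0$.

Fix $A_0$ corresponding to $U_0$, with a similitude $H_1(A_0,\A_f^p)\cong U\otimes\A_f^p$, and take $\X=A_0[p^\infty]$. Let $\Gamma\subset\GU(U_0)(\Q)$ be the group of elements whose similitude factor is a unit at $p$. It acts on
\[
\widetilde{\M}=\M^{\red}\times\bG(\A_f^p)/K^p.
\]
We need only the following weak form of the uniformization theorem of \cite[Chapter 6]{RZ}. We recall its proof so as to cover the auxiliary case.

\begin{lem}\label{unif}
There is a morphism $\Theta\colon\widetilde{\M}\to\sS^{\si}$ which is injective on tangent spaces and induces a bijection $\Gamma\backslash\widetilde{\M}(k)\to\sS^{\si}(k)$.
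\end{lem}

\begin{proof}
Given $(X,\rho)$, there is an abelian scheme $A$ with $A[p^\infty]=X$ and a quasi-isogeny $A\to A_0$ inducing $\rho$, unique up to prime-to-$p$ isogeny. Transport to $A$ the action, the polarization, and the level structure of $A_0$ translated by $g$. This defines $\Theta((X,\rho),gK^p)$. It is injective on tangent spaces, because $A$ determines $X$ and quasi-isogenies are rigid. Every supersingular point admits a quasi-isogeny to $A_0$ respecting $\iota$ and the class of $\lambda$, and two of them differ by an element of $\Gamma$. This gives the bijection.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sign}]
The set $\M(k)$ is non-empty, since it contains $Z_\Lambda$ for $\Lambda\in\VL(0)$. So $\sS^{\si}\neq\emptyset$. By \eqref{product} for $U_0$, its class is $[b_0]$ if $\det U>0$, and $[b_1]$ if $\det U<0$.

Now consider a complex abelian fourfold $A$ with the structures of Definition \ref{model}, except that its signature is arbitrary. The space $H_1(A,\Q)$ is isometric to $U$ at all $q\neq p$. It is split at $p$, because $T_pA$ is a modular lattice. By \eqref{product}, its determinant has the sign of $\det U$. In the auxiliary case this excludes signature $(2,2)$, so the generic fiber of $\sS$ is empty.

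Finally, suppose that $\sS$ has a $k$-point with $r=1$. The point $t_i=0$, $z=\varpi$ of \eqref{odd} satisfies the determinant condition of signature $(3,1)$ or $(1,3)$. By (R3), the Serre--Tate theorem and algebraization, the polarized abelian variety lifts to $\Obr$ with that signature. Embedding $\Obr$ in $\mathbb{C}$, we find $\det U<0$. So $\sS^-=\emptyset$ if $U$ has signature $(2,2)$.
\end{proof}

\subsection{Irreducible components of the supersingular loci}

\begin{proof}[Proof of Theorems \ref{C} and \ref{D}]
By Lemma \ref{unif}, $\sS^{\si}$ equals $\sS_{[b_0]}$ if $C$ is split, and $\sS_{[b_1]}$ otherwise. An irreducible component $Z$ of $\widetilde{\M}$ determines a coset $gK^p$ and a lattice $T$, in $\VL(4)$ or in $\VL(0)$ respectively.

The group $\Gamma$ acts freely on the set of components. Indeed, an element fixing $gK^p$ has a positive similitude factor which is a unit everywhere, so it is an isometry. If it also fixes $T$, it preserves a lattice in the definite space $U_0$. It then has finite order, and is trivial because $K^p$ is neat.

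There are finitely many orbits. This holds because the unitary group of $C$ is transitive on the lattices $T$, and class numbers of $\GU(U_0)$ are finite \cite[Theorem 5.1]{Borel}. By Lemma \ref{unif},
\begin{equation}\label{inter}
\Theta(Z)\cap\Theta(Z')=\bigcup_{\gamma\in\Gamma}\Theta(Z\cap\gamma Z'),
\end{equation}
with finitely many non-empty terms. Also $\Theta|_Z$ is proper and unramified, hence finite. It follows that the irreducible components of $\sS^{\si}$ are the $\Theta(Z)$, one for each orbit.

(i): Let $Z^\circ\subset Z$ be the dense open set of points lying on no other component. If $x\in Z^\circ$ and $y\in Z$ have the same image, then $x=\gamma y\in\gamma Z$ for some $\gamma$. So $\gamma Z=Z$, whence $\gamma=1$ and $x=y$. Thus $Z^\circ$ is the preimage in $Z$ of $\Theta(Z)\setminus\Theta(Z\setminus Z^\circ)$, and it maps isomorphically onto this open set by (S3). Now apply Theorems \ref{E} (ii) and \ref{F} (ii).

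(ii): By \eqref{inter}, if $\Theta(Z)\cap\Theta(Z')$ is non-empty of dimension $i$, then so is some $Z\cap\gamma Z'$. The bounds follow from Theorems \ref{E} (iii) and \ref{F} (iii).

(iii): Let $K^p$ be deep. We use a variant of the classical trace argument for the torsion-freeness of congruence subgroups.

\begin{claim}
If $Z$ and $\gamma Z$ both meet some component, then $\gamma=1$.
\end{claim}

Such a $\gamma$ fixes $gK^p$, so it is an isometry of $U_0$. By Sections \ref{bt0} and \ref{bt1}, the lattices of two components which meet satisfy $\length\,(T+T')/T\le2$, so $pT'\subset T$. Hence $p^2\gamma T\subset T$. Let $a$ be the trace of $\gamma$ on the $\Q$-vector space $U_0$, which has dimension $8$. Then $|a|\le8$, $p^2a\in\Z_p$, and $a\equiv8$ modulo $m\Z_q$ for all $q\neq p$. So $p^2(8-a)$ is a multiple of $m$ between $0$ and $16p^2$. Therefore $a=8$, and $\gamma=1$ because $U_0$ is definite. This proves the claim.

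By the claim, $Z$ meets none of its other translates. So $\Theta|_Z$ is injective, and it is a closed immersion by (S3). Again by the claim, no two of the components meeting $Z$ lie in one orbit. So they correspond bijectively to the components meeting $\Theta(Z)$, and for each such $Z'$ the formula \eqref{inter} reduces to $\Theta(Z)\cap\Theta(Z')=\Theta(Z\cap Z')$. Theorems \ref{E} and \ref{F} now give all the assertions.
\end{proof}

\end{document}
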